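\documentclass[11pt, a4paper]{article}
\usepackage{amssymb, amsmath, theorem, enumerate}

\theoremstyle{change}
\newtheorem{thm}{Theorem.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{prop}[thm]{Proposition.}
\newtheorem{cor}[thm]{Corollary.}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\ec}{\mathrm{ec}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\proof}{\textbf{Proof. }}
\newcommand{\proofend}{\hfill $\Box$\medskip}

\begin{document}
\begin{center}
{\large\textbf{On the rigidity of essential commutants of Toeplitz operators}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

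\begin{center}
\parbox{12cm}{\small Let $D\subset\C^n$, $n\geq 2$, be a smoothly bounded strictly
pseudoconvex domain and let $1\leq p\leq\infty$. We prove that the algebra of all
operators on $H^2(D)$ which commute with the analytic Toeplitz operators modulo
$\Scal_p$ determines $D$ up to biholomorphic equivalence, and that its outer
automorphism group is $\mathrm{Aut}(D)$. We also classify the essential commutants of
the full Toeplitz algebras. Here a complete invariant is the quasiconformal structure
of $\partial D$ together with the $K$-homology class of the Toeplitz extension.}
\end{center}
\vspace{.7cm}

\centerline{\textbf{\S1 \, Introduction and main results}}
\vspace{.5cm}

Throughout, $D\subset\C^n$ and $D'\subset\C^{n'}$ are bounded strictly pseudoconvex
domains with $C^\infty$-boundaries $X=\partial D$ and $Y=\partial D'$, and $n,n'\geq2$.
On either boundary, $\sigma$ is the normalized surface measure and $P$ is the Szeg\H{o}
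projection. For $f\in L^\infty(X)$, let $T_f=PM_f|H^2(D)$ and $H_f=(1-P)M_f|H^2(D)$.
We write $\Tcal_a(D)=\{T_f:f\in H^\infty(D)\}$ and
\[
\Tcal_a^{\ec,p}(D)=\{S\in B(H^2(D)):[S,T]\in\Scal_p\text{ for all }T\in\Tcal_a(D)\}
\qquad(1\leq p\leq\infty),
\]
where $\Scal_p$ is the Schatten class and $\Scal_\infty$ is the ideal of compact
operators. The index $p=\infty$ is omitted.

These algebras have been computed. Extending theorems of Davidson \cite{dav} on the
disc and of Ding and Sun \cite{ds} on the ball, Didas, Eschmeier and Everard
\cite{dee} showed that
\begin{equation}\label{ec}
\Tcal_a^{\ec,p}(D)=\{T_f+K: f\in L^\infty(X),\ H_f\in\Scal_p,\ K\in\Scal_p\}
\end{equation}
for $p=\infty$. For $p<\infty$ the formula is due to Didas, Eschmeier and Schillo
\cite[Corollary 4]{des}. Since $T_f$ is compact only for $f=0$, the quotient
$\Tcal_a^{\ec}(D)/\Scal_\infty$ is isomorphic to the commutative Banach algebra
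\[
\Acal_D=\{f\in L^\infty(X):H_f\text{ is compact}\}.
\]
It also follows that the $C^*$-algebra $\Tcal(D)$ generated by all Toeplitz operators
has the essential commutant
\[
\Tcal^{\ec}(D)=\{T_f+K:f\in QC_D,\ K\in\Scal_\infty\},\qquad
QC_D=\{f\in\Acal_D:\overline f\in\Acal_D\}.
\]

In this paper we solve the isomorphism problem for both kinds of essential commutants.
Questions of this type go back to Davidson, who used his theorem to describe the
automorphisms of $\Tcal_a+\Scal_\infty$ on the disc. The algebra $\Tcal_a^{\ec}$ is much
larger. It contains all Toeplitz operators with continuous symbol, and on the disc it
retains little of the conformal structure: every orientation preserving smooth
diffeomorphism of the circle induces an automorphism of it (see Muhly and Xia
\cite{mx}). In higher dimensions this flexibility disappears.

A biholomorphic map $\varphi:D'\to D$ extends smoothly to the boundary by Fefferman's
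theorem \cite{fef}. Hence $C_\varphi q=q\circ\varphi$ defines an invertible operator
$H^2(D)\to H^2(D')$ which conjugates $\Tcal_a^{\ec,p}(D)$ onto $\Tcal_a^{\ec,p}(D')$.

\begin{thm}\label{main1}
Let $1\leq p\leq\infty$. Every algebra isomorphism
$\Tcal_a^{\ec,p}(D)\to\Tcal_a^{\ec,p}(D')$ has the form
\[
S\mapsto (WC_\varphi)\,S\,(WC_\varphi)^{-1}
\]
with a unique biholomorphic map $\varphi:D'\to D$ and an invertible element $W$ of
$\Tcal_a^{\ec,p}(D')$. In particular, the two algebras are isomorphic if and only if $D$
and $D'$ are biholomorphic, and the group of automorphisms of $\Tcal_a^{\ec,p}(D)$
modulo the inner ones is isomorphic to $\mathrm{Aut}(D)$.
\end{thm}

The algebra $\Tcal^{\ec}(D)$ sees a different geometry. Let $d$ denote the
Carnot--Carath\'eodory metric defined by the complex tangent spaces of the boundary,
scaled to have diameter one. A homeomorphism $h:Y\to X$ is \emph{quasisymmetric} if
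there is a homeomorphism $\omega$ of $[0,\infty)$ such that
\[
d(y,y')\leq t\,d(y,y'')\quad\Longrightarrow\quad
d(h(y),h(y'))\leq\omega(t)\,d(h(y),h(y'')).
\]
On the unit sphere these are the quasiconformal maps of Mostow and of Kor\'anyi and
Reimann. Let $[D]\in\mathrm{Ext}(X)=K_1(X)$ be the Brown--Douglas--Fillmore class of the
extension $f\mapsto T_f+\Scal_\infty$ of $C(X)$.

\begin{thm}\label{main2}
The $C^*$-algebras $\Tcal^{\ec}(D)$ and $\Tcal^{\ec}(D')$ are $*$-isomorphic if and only
if there is a quasisymmetric homeomorphism $h:Y\to X$ with $h_*[D']=[D]$. For each such
$h$ there is a unitary $U:H^2(D)\to H^2(D')$ with
\[
UT_fU^*-T_{f\circ h}\in\Scal_\infty\qquad(f\in QC_D),
\]
and every $*$-isomorphism is implemented by a unitary of this kind.
\end{thm}

By \cite{bdf}, the Toeplitz algebras with continuous symbols are classified in the same
way by arbitrary homeomorphisms. So these algebras, the algebras $\Tcal^{\ec}$ and the
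algebras $\Tcal_a^{\ec}$ correspond to the topological, the quasiconformal and the
holomorphic category. If $X$ is homeomorphic to a sphere, Boutet de Monvel's index
formula \cite{bdm} shows that $h_*[D']=[D]$ holds precisely when $h$ preserves the
orientation.

\begin{cor}\label{full}
If $\Tcal(D)/\Scal_\infty$ and $\Tcal(D')/\Scal_\infty$ are isomorphic, then there is a
quasisymmetric homeomorphism $h:Y\to X$. If $\Tcal(D)$ and $\Tcal(D')$ are
$*$-isomorphic, then $h$ can be chosen with $h_*[D']=[D]$.
\end{cor}

We do not know whether the converse holds for the full Toeplitz algebras. All three
results rest on the following theorem about the symbol algebras.

\begin{thm}\label{symbols}
\begin{enumerate}[(a)]
\item The algebra isomorphisms $QC_D\to QC_{D'}$ are exactly the maps
$f\mapsto f\circ h$ with a quasisymmetric homeomorphism $h:Y\to X$.
\item The algebra isomorphisms $\Acal_D\to\Acal_{D'}$ are exactly the maps
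$f\mapsto f\circ\varphi$ with a biholomorphic map $\varphi:D'\to D$.
\end{enumerate}
\end{thm}

Part (a) is related to Reimann's theorem \cite{rei} on homeomorphisms preserving $BMO$,
to its version on the Heisenberg group \cite{kms}, and to Bourdon's description
\cite{bou} of the isomorphisms of Besov algebras. In our situation no point map is
given in advance, and $C(X)$ is not known beforehand to be preserved. We construct a
quasi-isometry of hyperbolic spaces instead. The required uniform estimate comes from
Baire's theorem, as in the rigidity theory of Roe algebras \cite{bf}. For Toeplitz
algebras with continuous symbols on bounded symmetric domains, rigidity theorems were
obtained by Chirvasitu \cite{chi}.

We collect the known facts on $D$ that will be needed. Balls $B(x,r)$ are closed
$d$-balls with a specified centre and a radius $0<r\leq1$, and
$\lambda B(x,r)=B(x,\min(\lambda r,1))$.
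\begin{enumerate}[(F1)]
\item The boundary $X$ is connected and $\sigma(B(x,r))\asymp r^{2n}$. There is a
constant $c_0$ such that each ball $B$ of radius $r$ admits a smooth $C/r$-Lipschitz
function $X\to[0,1]$ which is one on $B$ and zero off $c_0B$ \cite{nsw}.
\item For $x\in X$ there is a function $\Phi_x$, holomorphic near $\overline D$, with
$\mathrm{Re}\,\Phi_x(z)\gtrsim|z-x|^2$ on $\overline D$ and
$|\Phi_x|\asymp d(x,\cdot)^2$ on $X$, uniformly in $x$ \cite{for}. Consequently
\[
k_{x,r}=(1+r^{-2}\Phi_x)^{-n}\quad\text{satisfies}\quad
|k_{x,r}|\asymp(1+d(x,\cdot)/r)^{-2n},\quad\|k_{x,r}\|_2\asymp r^n .
\]
\item The Szeg\H{o} kernel satisfies
$|S(x,y)-S(x',y)|\lesssim d(x,x')\,d(x,y)^{-2n-1}$ whenever $2d(x,x')\leq d(x,y)$.
This follows from its expansion in \cite{bms}.
\item $QC_D=L^\infty(X)\cap VMO(X)$, by the commutator theorem of Krantz and Li
\cite{kl}.
\end{enumerate}
\vspace{.7cm}

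\centerline{\textbf{\S2 \, Quasicontinuous functions}}
\vspace{.5cm}

For a probability measure $\nu$, put
\[
\osc(f,\nu)=\iint|f(x)-f(x')|\,d\nu(x)\,d\nu(x').
\]
Composition with a $1$-Lipschitz function does not increase this quantity. Moreover
$\osc(f,\nu)\leq2\int|f|\,d\nu$, and $\osc(fg,\nu)\leq\osc(f,\nu)+\osc(g,\nu)$ if
$|f|,|g|\leq1$. Let $\sigma_B$ be the normalized restriction of $\sigma$ to a set $B$
and let $f_B=\int f\,d\sigma_B$. The $BMO$-seminorm $\|f\|_*$ is the supremum of
$\osc(f,\sigma_B)$ over all balls, and $f\in VMO$ means that $\osc(f,\sigma_B)\to0$ as
$\rad B\to0$. The space $VMO$ is complete in the norm $N(f)=\|f\|_*+\|f\|_1$.

For $r>0$, choose a maximal $r$-separated set $(x_i)$. By (F1) there is a smooth
$C/r$-Lipschitz partition of unity $(\psi_i)$ subordinate to the balls
$B_i=c_0B(x_i,r)$, and these balls have bounded overlap. The smooth functions
$f^{(r)}=\sum_if_{B_i}\psi_i$ tend to $f$ in $L^1$ and satisfy
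$\|f^{(r)}\|_*\lesssim\|f\|_*$. Indeed, $f^{(r)}$ is $C\|f\|_*/r$-Lipschitz, and the
mean of $|f-f^{(r)}|$ over a ball of radius at least $r$ is at most $C\|f\|_*$.

Let $\Mcal$ be the Hardy--Littlewood maximal operator. The functions $\log d(x,\cdot)$
have uniformly bounded $BMO$-seminorms. By Coifman and Rochberg \cite{cr}, so have the
functions $\log\Mcal\chi_E$ with $\sigma(E)>0$. Taking $g=(1+t\log\Mcal\chi_E)_+$ with
small $t>0$ and using the weak type inequality, we find for each $\delta>0$ a number
$\Lambda(\delta)$ such that every measurable set $E$ admits a function $g$ with
\begin{equation}\label{cut}
\chi_E\leq g\leq1,\qquad\|g\|_*\leq\delta,\qquad\|g\|_1\leq\Lambda(\delta)\sigma(E).
\end{equation}
On the circle, the next lemma is contained in a theorem of Wolff \cite{wol}.

\begin{lem}\label{dense}
If $E\subset X$ has positive measure, there is a non-zero $q\in QC_D$ with
$0\leq q\leq\chi_E$.
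\end{lem}
\proof We may suppose that $E$ is compact. Choose $t_j\downarrow0$ so fast that the
open sets $U_j=\{0<d(\cdot,E)<t_j\}$ satisfy
$\Lambda(2^{-j})\sigma(U_j)<2^{-j}\sigma(E)$ for $j\geq1$. Let $g_j$ be given by
(\ref{cut}) for $U_j$ and $\delta=2^{-j}$. If $r_j$ is small enough, then
$u_j=g_j^{(r_j)}$ equals one on the compact set
$\{t_{j+2}\leq d(\cdot,E)\leq t_{j+1}\}$ and satisfies $\|u_j\|_1<2^{-j}\sigma(E)$ and
$\|u_j\|_*\lesssim2^{-j}$. Hence
\[
u=d(\cdot,E)/t_2+\sum_{j\geq1}u_j
\]
belongs to $VMO$. Since $u\geq1$ off $E$ and $\int_Eu\,d\sigma<\sigma(E)$, we can take
$q=(1-u)_+$. \proofend

Fix an algebra isomorphism $\alpha:QC_D\to QC_{D'}$. As an isomorphism of commutative
$C^*$-algebras it preserves the involution and the order. By Lemma \ref{dense}, the real
functions in $QC_D$ form an order dense sublattice of $L^\infty_{\mathbb R}(X)$
containing the constants. Thus $L^\infty_{\mathbb R}(X)$ is their Dedekind completion
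\cite[\S32]{lz}, and likewise on $Y$. So $\alpha$ extends to a unital lattice
isomorphism, and hence to a $*$-isomorphism
\[
\alpha:L^\infty(X)\to L^\infty(Y).
\]
Such an isomorphism is weak$^*$ continuous, and it is $L^1$-continuous on bounded sets.
We define $\alpha E$ by $\chi_{\alpha E}=\alpha\chi_E$.

\begin{lem}\label{baire}
For each $\epsilon>0$ there is a $\delta>0$ such that $\|\alpha f\|_*\leq\epsilon$ for
all measurable $f:X\to[0,1]$ with $\|f\|_*\leq\delta$.
\end{lem}
\proof The set $\mathcal B=\{f\in QC_D:0\leq f\leq1\}$ is complete for $N$. Given
$\epsilon>0$, it is the union of the closed sets
\[
\mathcal B_m=\{f\in\mathcal B:\osc(\alpha f,\sigma_B)\leq\epsilon
\text{ for all balls }B\subset Y\text{ with }\rad B\leq1/m\}.
\]
By Baire's theorem some $\mathcal B_m$ has an interior point $f_0$.

Let $f_k\in\mathcal B$ with $N(f_k)\to0$. For every ball $B\subset X$,
\[
\osc(f_0f_k,\sigma_B)\leq\min\{\osc(f_0,\sigma_B)+\|f_k\|_*,\ 2\|f_k\|_1/\sigma(B)\}.
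\]
Since $f_0\in VMO$, this gives $N(f_0f_k)\to0$. Therefore the elements $f_0(1-f_k)$ and
$f_0(1-f_k)+f_k$ of $\mathcal B$ eventually lie in $\mathcal B_m$. Taking their
difference, we get $\osc(\alpha f_k,\sigma_B)\leq2\epsilon$ for $\rad B\leq1/m$ and large
$k$. On larger balls the oscillations tend to zero uniformly because
$\|\alpha f_k\|_1\to0$. As $\epsilon$ was arbitrary, $\|\alpha f_k\|_*\to0$.

If we only know that $\|f_k\|_*\to0$, we apply this to the positive and negative parts of
$f_k-(f_k)_X$. This proves the lemma for $f\in\mathcal B$. For general $f$, apply it to
$f^{(r)}$ and use that $\alpha f^{(r)}\to\alpha f$ in $L^1$. \proofend

Each ball $B\subset Y$ defines a probability measure $\nu_B(E)=\sigma_B(\alpha E)$ on
$X$. The distribution of $f$ under $\nu_B$ is that of $\alpha f$ under $\sigma_B$, so
\[
\osc(f,\nu_B)\leq\|\alpha f\|_* .
\]
Since $\nu_B\ll\sigma$, we can choose a ball $B^\sharp\subset X$ with
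$\nu_B(B^\sharp)\geq1/2$ such that every ball of half its radius has $\nu_B$-measure less
than $1/2$.

\begin{lem}\label{conc}
For each $\eta\in(0,1/2)$ there is a number $\lambda=\lambda(\eta)>2$ such that, for all
balls $B\subset Y$:
\begin{enumerate}[(i)]
\item if $C\subset X$ is a ball with $\nu_B(C)\geq\eta$, then
$\nu_B(\lambda C)\geq1-\eta$;
\item if $E\subset X$ is measurable with $\nu_B(E)\geq\eta$, then
$\sigma(E)\geq\sigma(B^\sharp)/\lambda$.
\end{enumerate}
\end{lem}
\proof (i) For $C=B(x,r)$, let $f=\min\{1,\log_+(d(x,\cdot)/r)/\log\lambda\}$. Then
$\|f\|_*\lesssim1/\log\lambda$ and $2\eta\,\nu_B(X\setminus\lambda C)\leq\osc(f,\nu_B)$.
Now apply Lemma \ref{baire}.

(ii) Let $r=\rad B^\sharp$. We can cover $B^\sharp$ by $m$ balls of radius $r/4$, with
$m$ depending only on $X$. One of them, say $C$, has $\nu_B(C)\geq1/(2m)$, whereas
$\nu_B(2C)<1/2$. Take a $4/r$-Lipschitz function $\psi:X\to[0,1]$ which is one on $C$ and
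zero off $2C$. Then $\osc(\psi,\nu_B)\geq1/(2m)$.

Choose $\epsilon$ with $\epsilon+\epsilon/\eta<1/(2m)$, and then $\delta$ by Lemma
\ref{baire}. Suppose that $\nu_B(E)\geq\eta$ but $\sigma(E)<\sigma(B^\sharp)/\lambda$, and
let $g$ be given by (\ref{cut}) for $E$ and $\delta/2$. On balls of radius at most
$\delta r/16$, the oscillation of $g\psi$ is at most $\delta$. On larger balls it is at
most a constant times $\Lambda(\delta/2)\delta^{-2n}/\lambda$. Thus $\|g\psi\|_*\leq\delta$
if $\lambda$ is large, and then
\[
\osc(g\psi,\nu_B)\leq\epsilon,\qquad
2\eta\int(1-g)\,d\nu_B\leq\osc(g,\nu_B)\leq\epsilon.
\]
It follows that $\osc(\psi,\nu_B)\leq\epsilon+\epsilon/\eta$, a contradiction. \proofend

The set $\Con(X)=X\times(0,1]$ of all balls carries the metric
\[
\rho(B(x,r),B(y,s))=2\log\frac{d(x,y)+\max(r,s)}{\sqrt{rs}}.
\]
Bonk and Schramm \cite[Theorems 6.5, 7.2, 8.1]{bs} proved that $\Con(X)$ is a roughly
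geodesic Gromov hyperbolic space with boundary $X$, and that every quasi-isometry between
two such cones extends to a quasisymmetric homeomorphism of the boundaries. Here
$B(x_k,r_k)$ converges to $x\in X$ if and only if $x_k\to x$ and $r_k\to0$.

\begin{prop}\label{qi}
The map $B\mapsto B^\sharp$ is a quasi-isometry from $\Con(Y)$ to $\Con(X)$.
\end{prop}
\proof Suppose that $\rho(B_1,B_2)\leq R$. Both balls lie in a ball $B$ with
$\sigma(B)\leq K\sigma(B_i)$, where $K$ depends only on $R$. Then $\nu_{B_i}\leq K\nu_B$.
Lemma \ref{conc}(i), applied to $\nu_B$ with $\eta=1/(4K)$, yields
\[
\nu_B(\lambda B_i^\sharp)\geq3/4\qquad\text{and}\qquad\nu_{B_i}(\lambda B^\sharp)\geq3/4.
\]
Hence $\lambda B_i^\sharp$ meets $B^\sharp$, and the radii of $B_i^\sharp$ and $B^\sharp$
differ at most by the factor $2\lambda$. So $\rho(B_1^\sharp,B_2^\sharp)$ is bounded in
terms of $R$.

The same applies to $\alpha^{-1}$. It yields measures $\nu'_C(F)=\sigma_C(\alpha^{-1}F)$ on
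$Y$ and a map $C\mapsto C^\flat$ from $\Con(X)$ to $\Con(Y)$. Let $C=B^\sharp$ and
$\lambda=\lambda(1/4)$. We claim that $\rho(B,C^\flat)$ is bounded independently of $B$.

The set $C\cap\alpha^{-1}B$ has $\nu_B$-measure at least $1/2$. By Lemma \ref{conc}(ii) we
get $\nu'_C(B)\geq1/\lambda$, and the same lemma for $\alpha^{-1}$ gives
$\sigma(B)\gtrsim\sigma(C^\flat)$. In the other direction, part (i) for $\alpha^{-1}$
provides a constant $\lambda'$ such that $E=C\setminus\alpha^{-1}(\lambda'C^\flat)$
satisfies $\sigma(E)<\sigma(C)/\lambda$. By part (ii), $\nu_B(E)<1/4$. Therefore
\[
\sigma_B(\lambda'C^\flat)\geq\nu_B(C)-\nu_B(E)\geq1/4.
\]
So $\lambda'C^\flat$ meets $B$ and $\sigma(B)\lesssim\sigma(C^\flat)$, which proves the
claim.

By symmetry, $\sharp$ and $\flat$ are mutually inverse coarse equivalences. A coarse
equivalence of roughly geodesic spaces is a quasi-isometry. \proofend

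We also need two properties of an arbitrary quasisymmetric homeomorphism $h:Y\to X$. Note
that its existence forces $n=n'$. For a ball $B\subset Y$ with centre $y$, put
$B^h=B(h(y),\diam h(B))$. Then $h(B)$ lies in $B^h$ and contains a concentric ball of
comparable radius, so that
\begin{equation}\label{qs}
\sigma(h(B))\asymp\sigma(B^h)\asymp(\diam h(B))^{2n}.
\end{equation}
Secondly, the boundaries support a $(1,1)$-Poincar\'e inequality \cite{jer}. Hence, by a
theorem of Heinonen and Koskela \cite[Theorem 7.11]{hk}, the measure
$F\mapsto\sigma(h(F))$ is an $A_\infty$-measure with respect to $\sigma$. In particular,
$h$ and $h^{-1}$ preserve null sets, and for $F\subset B$ the ratio $\sigma(F)/\sigma(B)$
is uniformly small if $\sigma(h(F))/\sigma(h(B))$ is small.

\medskip
\textbf{Proof of Theorem \ref{symbols}(a).} Given $\alpha$, let $h:Y\to X$ be the
quasisymmetric boundary map of the quasi-isometry in Proposition \ref{qi}. As $r\to0$, the
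balls $B(y,r)^\sharp$ shrink to $h(y)$. By Lemma \ref{conc}(i), the measures
$\nu_{B(y,r)}$ converge weakly to the point mass at $h(y)$. Lebesgue's differentiation
theorem now gives, for $f\in C(X)$ and almost every $y$,
\[
(\alpha f)(y)=\lim_{r\to0}\int f\,d\nu_{B(y,r)}=f(h(y)).
\]
By weak$^*$ continuity, $\alpha f=f\circ h$ for all $f\in L^\infty(X)$.

Conversely, let $h$ be quasisymmetric, $f\in QC_D$ and $\epsilon>0$. The relative measure
of $\{|f-f_{B^h}|>\epsilon\}$ in $B^h$ tends to zero as $\rad B\to0$. By (\ref{qs}) and the
$A_\infty$-property, so does the relative measure of its preimage in $B$. Since $f$ is
bounded,
\begin{equation}\label{means}
\int|f\circ h-f_{B^h}|\,d\sigma_B\longrightarrow0\qquad(\rad B\to0).
\end{equation}
Thus $f\circ h\in QC_{D'}$. The same argument applies to $h^{-1}$. \proofend
\vspace{.5cm}

\centerline{\textbf{\S3 \, The essential commutant of the analytic Toeplitz operators}}
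\vspace{.5cm}

The next result explains the difference between one and several variables. Compactness of
the Hankel operators $H_{F\circ h}$ is a condition at small scales, and it forces $h$ to
satisfy the tangential Cauchy--Riemann equations. On the circle there are no such
equations.

\begin{prop}\label{cr}
Let $h:Y\to X$ be a quasisymmetric homeomorphism such that $H_{F\circ h}$ is compact for
every $F\in H^\infty(D)$. Then $h$ extends to a continuous map $\overline{D'}\to\C^n$ which
is holomorphic on $D'$.
\end{prop}
\proof Let $u=z_j\circ h$ be a coordinate of $h$ and let $L$ be a smooth tangential vector
field of type $(0,1)$ on $Y$. By the Hartogs--Bochner theorem for continuous CR functions,
it suffices to show that $Lu=0$ as a distribution.

\emph{Step 1: $Lu$ is a function.} Let $(\psi_i)$ be the partition of unity from \S2 on $Y$
at scale $s$, with balls $B_i$ and centres $y_i$. The functions $u_s=\sum_iu(y_i)\psi_i$
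converge uniformly to $u$, and $Lu_s=\sum_i(u(y_i)-u)L\psi_i$. Since the Euclidean distance
is dominated by $d$, bounded overlap and (\ref{qs}) give
\[
\int|Lu_s|^{2n}d\sigma\lesssim\sum_i(\diam h(B_i))^{2n}\lesssim\sum_i\sigma(h(B_i))\lesssim1.
\]
Hence $Lu\in L^2(Y)$ and $Lu_s\to Lu$ weakly in $L^2(Y)$.

Let $L^t$ be the transpose of $L$ for the bilinear pairing $\int fg\,d\sigma$. It differs
from $-L$ by a smooth multiplication operator. If $w$ is smooth, then $L^tw$ annihilates
$H^2(D')$, and therefore
\begin{equation}\label{test}
\Big|\int fq\,L^tw\,d\sigma\Big|\leq\|H_f\|\,\|q\|_2\,\|L^tw\|_2
\qquad(f\in L^\infty(Y),\ q\in H^2(D')).
\end{equation}
For smooth $\chi$ and $c\in\C$, the function $L^t((u-c)\chi)$ is the weak limit of
$L^t((u_s-c)\chi)$. So it also annihilates $H^2(D')$, and (\ref{test}) holds for
$w=(u-c)\chi$.

\emph{Step 2: test functions.} Almost every $y\in Y$ is an $L^2$-Lebesgue point of $Lu$ at
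which the maximal function of the measure $F\mapsto\sigma(h(F))$ is finite. Fix such a
point and put $x=h(y)$. From now on constants may depend on $y$. By (\ref{qs}),
\begin{equation}\label{lip}
d(h(y'),x)\lesssim d(y',y)\qquad(y'\in Y).
\end{equation}
Let $E_r=(1+r^{-2}\Phi_x)^{-1}$. These functions are bounded by one and tend to zero on
$X\setminus\{x\}$ as $r\to0$. So we can choose $r_1=1$ and $r_{k+1}\leq r_k/2$ with
$\|E_{r_{k+1}}\circ h\|_1\leq r_k^{2n+1}$. Define
\[
F_k=E_{r_k}-E_{r_{k+1}},\qquad G_k=\frac{z_j-x_j}{r_k}\,F_k .
\]
By (F2), on $\overline D$ we have
\[
|F_k|\leq2\Big(\frac{r_k^2}{r_k^2+|\Phi_x|}-\frac{r_{k+1}^2}{r_{k+1}^2+|\Phi_x|}\Big),
\qquad|G_k(z)|\lesssim\frac{r_k|z-x|}{r_k^2+|z-x|^2}.
\]
Hence $\sum|F_k|$ and $\sum|G_k|$ are bounded on $\overline D$. By hypothesis,
$(c_k)\mapsto H_{\sum c_kF_k\circ h}$ is a bounded linear map from $\ell^\infty$ into the
separable space of compact operators. A bounded linear map on $\ell^\infty$ which does not
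send the unit vectors to a null sequence is bounded below on a copy of $\ell^\infty$
(Rosenthal \cite{ros}). Arguing in the same way for $(G_k)$, we conclude that
\begin{equation}\label{small}
\|H_{F_k\circ h}\|\to0\qquad\text{and}\qquad\|H_{G_k\circ h}\|\to0.
\end{equation}

\emph{Step 3: $Lu(y)=0$.} Let $q_k=k_{y,r_k}\in H^2(D')$ be as in (F2). By (F2) and
(\ref{lip}), there is a $t>0$ such that $\mathrm{Re}\,[(E_{r_k}\circ h)q_k]\geq1/2$ on
$B(y,tr_k)$ for all $k$. By (F1) choose smooth functions $\chi_k:Y\to[0,1]$, supported in
these balls, with $\int\chi_k\,d\sigma\asymp r_k^{2n}$ and $|L^t\chi_k|\lesssim1/r_k$. The
choice of $r_{k+1}$ ensures that
\begin{equation}\label{lower}
\Big|\int(F_k\circ h)\,q_k\chi_k\,d\sigma\Big|\gtrsim r_k^{2n}\qquad\text{for large }k.
\end{equation}
Put $v_k=(u-u(y))/r_k$. By (\ref{lip}), these functions are uniformly bounded on the
supports of the $\chi_k$. Since $y$ is a Lebesgue point, the identity
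\[
L^t(v_k\chi_k)=v_kL^t\chi_k-r_k^{-1}\chi_kLu
\]
shows that both $L^t\chi_k$ and $L^t(v_k\chi_k)$ have $L^2$-norm $O(r_k^{n-1})$. Multiply
this identity by $r_k(F_k\circ h)q_k$ and integrate. As $v_k(F_k\circ h)=G_k\circ h$, the
estimate (\ref{test}) yields
\[
\Big|\int(F_k\circ h)\,q_k\chi_k\,Lu\,d\sigma\Big|
\lesssim r_k^{2n}\big(\|H_{G_k\circ h}\|+\|H_{F_k\circ h}\|\big).
\]
By (\ref{small}) the right-hand side is $o(r_k^{2n})$. Replacing $Lu$ by the constant
$Lu(y)$ changes the left-hand side by $o(r_k^{2n})$. In view of (\ref{lower}), we obtain
$Lu(y)=0$. \proofend

\textbf{Proof of Theorem \ref{symbols}(b).} If $\varphi$ is biholomorphic, composition with
$\varphi$ is an invertible operator $L^2(X)\to L^2(Y)$ which maps $H^2(D)$ onto $H^2(D')$.
Since $f\in\Acal_D$ means that $M_f:H^2\to L^2/H^2$ is compact, it maps $\Acal_D$ onto
$\Acal_{D'}$.

Conversely, let $\alpha:\Acal_D\to\Acal_{D'}$ be an algebra isomorphism. In both algebras
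the norm is the spectral radius, so $\alpha$ is isometric. A function $f$ is real if and
only if $\|e^{itf}\|_\infty=1$ for all real $t$. Hence $\alpha(QC_D)=QC_{D'}$, and by part
(a), $\alpha$ acts on $QC_D$ by composition with a quasisymmetric homeomorphism $h$.
Consequently
\[
\|q(\alpha f-c)\|_\infty=\|q(f\circ h-c)\|_\infty\qquad(f\in\Acal_D,\ q\in QC_{D'},\ c\in\C).
\]
If $\alpha f\neq f\circ h$, there are $c\in\C$, $\epsilon>0$ and a set of positive measure on
which $|f\circ h-c|\leq\epsilon$ and $|\alpha f-c|\geq2\epsilon$. Lemma \ref{dense} then
gives a function $q$ violating the last identity. Thus $\alpha f=f\circ h$ for all
$f\in\Acal_D$.

By Proposition \ref{cr}, $h$ and $h^{-1}$ have holomorphic extensions $\varphi$ and
$\widetilde\varphi$. The set $\Omega=\C^n\setminus\overline D$ is connected and unbounded,
and $\varphi:\varphi^{-1}(\Omega)\to\Omega$ is proper. A proper holomorphic map from a
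non-empty open subset of $\C^n$ to $\Omega$ is surjective. Since $\varphi$ is bounded, it
follows that $\varphi(D')\subset\overline D$. If $\varphi(a)=x\in X$ for some $a\in D'$, the
minimum principle for $\mathrm{Re}\,\Phi_x\circ\varphi$ would make $\varphi$ constant. So
$\varphi(D')\subset D$, and likewise $\widetilde\varphi(D)\subset D'$. Both compositions are
holomorphic and equal to the identity on the boundary. Hence $\varphi$ is biholomorphic.
\proofend

\textbf{Proof of Theorem \ref{main1}.} Both algebras contain all finite-rank operators. By
\cite{che}, an isomorphism between them has the form $S\mapsto VSV^{-1}$ with a bounded
invertible operator $V$. In particular,
$V\Tcal_a(D)V^{-1}\subset\Tcal_a^{\ec}(D')$. The latter algebra is commutative modulo
$\Scal_\infty$. So each of its elements essentially commutes with $V\Tcal_a(D)V^{-1}$, that
is,
\[
V^{-1}\Tcal_a^{\ec}(D')V\subset\Tcal_a^{\ec}(D).
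\]
By symmetry, equality holds. Passing to the Calkin algebras, we obtain an isomorphism
$\Acal_D\to\Acal_{D'}$. Theorem \ref{symbols}(b) gives a biholomorphic map $\varphi$ with
\begin{equation}\label{sym}
VT_fV^{-1}-T_{f\circ\varphi}\in\Scal_\infty\qquad(f\in H^\infty(D)).
\end{equation}

Put $W=VC_\varphi^{-1}$ and let $g\in H^\infty(D')$. Then $WT_gW^{-1}$ lies in
$\Tcal_a^{\ec,p}(D')$. By (\ref{ec}), it equals $T_u+K$ with $K\in\Scal_p$, and (\ref{sym})
forces $u=g$. Thus $[W,T_g]=KW\in\Scal_p$. Hence $W$, and with it $W^{-1}$, belongs to
$\Tcal_a^{\ec,p}(D')$. Any representation as in the theorem implies (\ref{sym}), so
$\varphi$ is unique. The remaining assertions follow. \proofend

The first paragraph of this proof applies to any two subalgebras of $\Tcal_a^{\ec}(D)$ and
$\Tcal_a^{\ec}(D')$ which contain the analytic Toeplitz operators and the finite-rank
operators. For instance, the Toeplitz algebra with symbols in $H^\infty+C$ also determines
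the domain up to biholomorphic equivalence.
\vspace{.7cm}

\centerline{\textbf{\S4 \, The essential commutant of the Toeplitz algebra}}
\vspace{.5cm}

It remains to construct the unitary in Theorem \ref{main2}. The Brown--Douglas--Fillmore
theorem does not apply, because $QC_D$ is not separable. We realize both Toeplitz extensions
by projections in one Roe algebra and compare them there. For two maps $\tau,\tau'$ from
$QC_D$ to operators on Hilbert spaces, we write $\tau\approx\tau'$ if there is a unitary $U$
such that $U\tau(f)U^*-\tau'(f)$ is compact for all $f$. Let $\tau_D(f)=T_f$.

Fix a system of dyadic cubes in the sense of Christ \cite{chr}. It consists of nested
partitions $\Qcal_0=\{X\},\Qcal_1,\ldots$ of $X$ modulo null sets, with constants
$\gamma,a\in(0,1)$ as follows. Each $Q\in\Qcal_j$ contains a ball, and is contained in a ball
$B_Q$, both with centre $x_Q$ and radius $\asymp\ell_j=\gamma^j$. Moreover,
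\begin{equation}\label{bdry}
\sigma\{x\in Q:d(x,X\setminus Q)\leq t\ell_j\}\lesssim t^a\sigma(Q)\qquad(t>0).
\end{equation}
Let $\Gamma$ be the disjoint union of the $\Qcal_j$. Join two cubes by an edge if
$\rho(B_Q,B_R)$ is at most a fixed large constant. We obtain a graph of bounded degree which
is quasi-isometric to $\Con(X)$, hence hyperbolic with boundary $X$.

The Roe algebra $C^*(\Gamma)$ acts on $\Lcal=\ell^2(\Gamma,\ell^2)$. It is the norm closure
of the bounded operators whose matrix entries are compact and vanish beyond some distance from
the diagonal. For $f\in QC_D$, let $\widehat f$ be multiplication by $Q\mapsto f_Q$ on
$\Lcal$. Since $f\in VMO$, the differences $f_Q-f_R$ of adjacent cubes tend to zero at
infinity. Therefore $\widehat f$ commutes with $C^*(\Gamma)$ modulo $\Scal_\infty$. For a
projection $e\in C^*(\Gamma)$, put $\tau_e(f)=e\widehat f|e\Lcal$.

If $f$ is continuous, then $Q\mapsto f_Q$ extends $f$ continuously to $\Gamma\cup X$. The
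Higson--Roe homomorphism \cite[Appendix]{hr} is the map
\[
b:K_0(C^*(\Gamma))\to K_1(X),\qquad b[e]=[\tau_e|C(X)].
\]
For an unbounded proper geodesic hyperbolic space and its Gromov boundary, $b$ is an
isomorphism (\cite{hr} and \cite{fo1}; see also \cite[\S1]{fo2}). We only use its injectivity.

Let $\Delta_Q$ be the projection of $L^2(X)$ onto the functions of mean zero which are
supported in $Q$ and constant on its children. We embed the range of $\Delta_Q$ into the fibre
of $\Lcal$ over $Q$, and add the constants to the fibre over the top cube. In this way
$H^2(D)\subset L^2(X)\subset\Lcal$, and $L^2(X)$ reduces each $\widehat f$. The following lemma
uses standard techniques from the proof of the $T(1)$ theorem.

\begin{lem}\label{roe}
For $f\in QC_D$, the operator $M_f-\widehat f$ is compact on $L^2(X)$. The projection $P$ onto
$H^2(D)$ belongs to $C^*(\Gamma)$. In particular, $\tau_D\approx\tau_P$.
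\end{lem}
\proof Expanding $f$ and $g$ into martingale differences gives
\[
(M_f-\widehat f\,)g=\sum_Qg_Q\,\Delta_Qf+\sum_Q(\Delta_Qf)(\Delta_Qg).
\]
By the Carleson embedding theorem, the norms of these two paraproducts are dominated by the
dyadic $BMO$-norm of $f$. They have finite rank if $f$ is constant on the cubes of some
$\Qcal_j$. For $f\in VMO$, the conditional expectations onto $\Qcal_j$ converge to $f$ in
dyadic $BMO$. This proves the first assertion.

Put $\Delta_j=\sum_{Q\in\Qcal_j}\Delta_Q$. We claim that, for some $\epsilon>0$,
\begin{equation}\label{decay}
\|\Delta_jP\Delta_k\|\lesssim\gamma^{\epsilon|j-k|}.
\end{equation}
Since $P=P^*$, we may assume that $j-k$ is large and positive. Let $g=\Delta_kg$, let
$Q\in\Qcal_{k+1}$, and put $m_Q=\inf_Q\Mcal g$. As $g$ is constant on the cubes of
$\Qcal_{k+1}$, the function $g'=g-g_Q$ vanishes on $Q$, satisfies $|g'|\lesssim m_Q$ within
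distance $\ell_k$ of $Q$, and has $\Mcal g'\lesssim m_Q$ on $Q$.

Let $R\in\Qcal_j$ lie in $Q$. Since $P1=1$, we have $\Delta_RPg=\Delta_RPg'$. For
$2\,\diam R\leq t\leq\ell_k$, split $g'$ into its parts inside and outside $B(x_R,t)$. By
(F3), the image of the outer part under $P$ varies on $R$ by at most $C(\ell_j/t)m_Q$. The
inner part has $L^2$-norm at most $Ct^nm_Q$. Taking $t\asymp\ell_j$, we get
\[
\|\Delta_RPg\|_2^2\lesssim\sigma(R)\,m_Q^2 .
\]
Now take $t=(\ell_j\ell_k)^{1/2}$. If $B(x_R,t)\subset Q$, the inner part vanishes and the last
bound improves by the factor $\gamma^{j-k}$. By (\ref{bdry}), the remaining cubes $R\subset Q$
have total measure at most $C\gamma^{a(j-k)/2}\sigma(Q)$. Summing over $R$ and $Q$ and using
$\sum_Q\sigma(Q)m_Q^2\leq\|\Mcal g\|_2^2\lesssim\|g\|_2^2$, we obtain (\ref{decay}).

By (\ref{decay}), $P$ is the norm convergent sum of the projection onto the constants and the
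operators $P_m=\sum_k\Delta_{k+m}P\Delta_k$, $m\in\mathbb Z$. Fix $m$. If $Q\in\Qcal_k$,
$R\in\Qcal_{k+m}$ and $d(x_Q,x_R)>s\ell_k$ with $s$ large, then (F3) gives
\[
\|\Delta_RP\Delta_Q\|\leq C_m\,(\ell_k/d(x_Q,x_R))^{2n+1}.
\]
By Schur's test these entries contribute an operator of norm $O(1/s)$. The other entries of
$P_m$ lie within bounded distance of the diagonal. Hence $P_m\in C^*(\Gamma)$. \proofend

Call a family $I=(Q_i)_{i\geq1}$ of cubes \emph{proper} if each cube occurs only finitely often,
and let $\tau_I(f)=\mathrm{diag}(f_{Q_i})$ on $\ell^2$. The next lemma replaces Voiculescu's
absorption theorem. Inner functions allow us to treat all $f\in QC_D$ at once.

\begin{lem}\label{absorb}
For every proper family $I$, we have $\tau_D\oplus\tau_I\approx\tau_D$.
\end{lem}
\proof We first show that $\tau_D\approx\tau\oplus\tau_I$ for some $\tau$. Let $q_i$ be the
$L^2$-normalization of $k_{x,r}$, where $B(x,r)=B_{Q_i}$. By (F2), the measures
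$|q_i|^2\sigma$ have density $O(1/\sigma(Q_i))$ and uniformly small mass outside
$\lambda B_{Q_i}$ for large $\lambda$. Since $\rad B_{Q_i}\to0$,
\[
\|(f-f_{Q_i})q_i\|_2\longrightarrow0\qquad(f\in QC_D).
\]
Let $\theta$ be a non-constant inner function on $D$ \cite{ale}. For fixed $i$, the unit vectors
$\theta^Nq_i$ tend weakly to zero, and $L^2(X)$ has finite-dimensional fibres in $\Lcal$. So we
can inductively choose $u_i=\theta^{N_i}q_i$ and unit vectors $w_i\in\Lcal$, with pairwise
disjoint finite supports in $\Gamma$, such that $\|u_i-w_i\|\leq2^{-i}$.

Let $W:\ell^2\to\Lcal$ be the isometry with columns $w_i$. Since $|u_i|=|q_i|$ and $u_i\to0$
weakly, Lemma \ref{roe} shows that $\|(\widehat f-f_{Q_i})w_i\|\to0$ for every $f\in QC_D$. These
vectors are pairwise orthogonal, so $\widehat fW-W\tau_I(f)$ is compact. The operator
$W_0:\ell^2\to H^2(D)$ with columns $u_i$ differs from $W$ by a compact operator of norm less
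than one. Hence $W_1=W_0(W_0^*W_0)^{-1/2}$ is an isometry into $H^2(D)$ such that
$T_fW_1-W_1\tau_I(f)$ is compact for all $f\in QC_D$. Since $QC_D$ is self-adjoint, the range of
$W_1$ reduces $\tau_D$ modulo $\Scal_\infty$. This gives the desired decomposition.

Now put $Q_{i,0}=Q_i$ and choose a child $Q_{i,l+1}$ of $Q_{i,l}$ for each $l\geq0$. The family
$J=(Q_{i,l})_{i,l\geq1}$ is proper, because each cube has only finitely many ancestors. The
bijection $(i,l)\mapsto(i,l+1)$ shows that $\tau_I\oplus\tau_J\approx\tau_J$. Applying the first
part to $J$, we obtain
\[
\tau_D\oplus\tau_I\approx\tau\oplus\tau_J\oplus\tau_I\approx\tau\oplus\tau_J\approx\tau_D .
\]
\proofend

\textbf{Proof of Theorem \ref{main2}.} Both algebras contain the compact operators, so a
$*$-isomorphism between them is implemented by a unitary $U$. It induces an isomorphism
$QC_D\to QC_{D'}$, which by Theorem \ref{symbols}(a) is composition with a quasisymmetric
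homeomorphism $h$. Restriction to $C(X)$ gives $h_*[D']=[D]$.

Conversely, let $h$ be quasisymmetric with $h_*[D']=[D]$, and put $\tau'(f)=T_{f\circ h}$. By
Theorem \ref{symbols}(a), it suffices to prove that $\tau_D\approx\tau'$.

Let $\Gamma'$, $\Lcal'$ and $P'$ be the above objects for $D'$. By quasisymmetry, $B\mapsto B^h$ is
a coarse equivalence, with coarse inverse $C\mapsto C^{h^{-1}}$. So there is a coarse equivalence
$\kappa:\Gamma'\to\Gamma$ with $B_{\kappa(Q)}$ at bounded distance from $(B_Q)^h$. By
(\ref{means}),
\begin{equation}\label{transport}
(f\circ h)_Q-f_{\kappa(Q)}\longrightarrow0\qquad(Q\to\infty\text{ in }\Gamma',\ f\in QC_D).
\end{equation}
Choose an isometry $V:\Lcal'\to\Lcal$ which maps the fibre over $Q$ into the fibre over
$\kappa(Q)$. Then $e=VP'V^*$ is a projection in $C^*(\Gamma)$. Lemma \ref{roe} for $D'$ and
(\ref{transport}) give $\tau'\approx\tau_e$. Hence
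\[
b[e]=h_*[D']=[D]=b[P],
\]
and so $[e]=[P]$ in $K_0(C^*(\Gamma))$.

For $m:\Gamma\to\{1,2,\ldots\}$, let $e_m$ project onto the first $m(Q)$ coordinates in the fibre
over each $Q$. These projections form an approximate unit of $C^*(\Gamma)$, and every projection
in a matrix algebra over $C^*(\Gamma)$ is equivalent to a subprojection of some $e_m$. Therefore
$P\oplus e_m$ and $e\oplus e_m$ are Murray--von Neumann equivalent in $M_2(C^*(\Gamma))$ for some
$m$. The partial isometry joining them commutes with every $\widehat f\oplus\widehat f$ modulo
$\Scal_\infty$. Thus
\[
\tau_D\oplus\tau_I\approx\tau'\oplus\tau_I,
\]
where $I=(Q_i)$ is the proper family in which $Q$ occurs $m(Q)$ times.

By Lemma \ref{absorb}, the left-hand side is equivalent to $\tau_D$. For the right-hand side,
choose $Q_i'\in\Gamma'$ with $\kappa(Q_i')$ at bounded distance from $Q_i$. The family $(Q_i')$ is
proper, and by (\ref{transport}) the operator $\tau_I(f)$ is a compact perturbation of
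$\mathrm{diag}((f\circ h)_{Q_i'})$. Lemma \ref{absorb} for $D'$ gives
$\tau'\oplus\tau_I\approx\tau'$. Hence $\tau_D\approx\tau'$. \proofend

\textbf{Proof of Corollary \ref{full}.} Since $\Tcal^{\ec}(D)\subset\Tcal(D)$, the centre of
$\Tcal(D)/\Scal_\infty$ is isomorphic to $QC_D$. The first assertion therefore follows from Theorem
\ref{symbols}(a). A $*$-isomorphism $\Tcal(D)\to\Tcal(D')$ is implemented by a unitary. This
unitary conjugates $\Tcal^{\ec}(D)$ onto $\Tcal^{\ec}(D')$, and Theorem \ref{main2} applies.
\proofend

\end{document}
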